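\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\mathfrak{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

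\begin{document}

\title{Mean field games with positive feedback:\\
a scalar common noise restores uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean field games with strategic complementarities can have several equilibria. We prove that an additive common noise, however small, leaves exactly one, in every dimension and on every time horizon. A single scalar Brownian motion is enough if it moves all coordinates in the same direction, and this condition is sharp. The rewards may depend on the whole law of the population in a merely measurable way. They need not be concave in the state, nor monotone in the Lasry--Lions or displacement sense. Uniqueness holds among weak equilibria, so that for bounded continuous rewards and compact action sets the closed-loop equilibria of the $N$-player games converge. The noise also makes the master field Lipschitz in the measure. The proof adapts the trapping technique of Hambly, Ledger and S{\o}jmark: an arbitrary equilibrium is enclosed between two regular flows, and the common noise absorbs the gap between them.
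\end{abstract}

\section{Introduction}\label{sec:intro}

Our object of study is the mean field game with common noise
\begin{equation}\label{eq:MFG}
\begin{cases}
X_t=X_0+\int_0^t\alpha_s\,ds+\sigma B_t+\Sigma W_t\\[2pt]
\alpha\text{ maximises }J(\alpha):=\E\bigl[\int_0^T\bigl(f(t,X_t,\mu_t)-L(\alpha_t)\bigr)dt+g(X_T,\mu_T)\bigr]\\[2pt]
\mu_t=\PP(X_t\in\cdot\,|\,\cG_t),
\end{cases}
\end{equation}
where $\mu$ is held fixed in the maximisation, $\sigma$ and $\Sigma$ are constant $d\times d$ matrices, and $B$ and $W$ are $d$-dimensional Brownian motions. The common noise $W$ is carried by a \emph{basis}, by which we mean a filtered space $(\Omega,(\cG_t)_{t\le T},\PP)$ satisfying the usual conditions, on which $W$ is a $(\cG_t)$-Brownian motion. The initial state $X_0\sim m_0$ and the private noise $B$ are independent and live on a second space, with expectation $\E^1$. We work on the product of the two spaces. Controls are square integrable, take values in a set $A\subset\R^d$, and are progressively measurable for the completion $(\cF_t)$ of the filtration generated by $(\cG_t)$, $X_0$ and $B$.

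Let $\cP$ be the set of probability measures on $\R^d$ with finite first moment, with the topology of weak convergence, and let $m_0\in\cP$. An \emph{equilibrium} is a continuous, $(\cG_t)$-adapted, $\cP$-valued process $\mu$ such that \eqref{eq:MFG} holds for some control. The filtration $(\cG_t)$ may be larger than that of $W$, so the players are free to coordinate on extraneous signals. Thus we allow \emph{weak} equilibria, as in \cite{CDL16,LLF23}. An equilibrium adapted to $W$ is called \emph{strong}.

Vectors are ordered componentwise, $\one=(1,\dots,1)$, and $|\cdot|$ is the maximum norm on $\R^d$. We write $m\preceq m'$ if there are random vectors $\xi\le\xi'$ with laws $m$ and $m'$, and $m+z$ for the translate of $m$ by $z$. The following is in force throughout.

\begin{ass}\label{ass}
\leavevmode
\begin{enumerate}
\item[(A1)] The matrix $\sigma$ is invertible. The set $A$ is a product of nonempty closed intervals $A_i$, possibly unbounded, and $L(a)=\sum_iL_i(a_i)$. For some $\lambda>0$, each $L_i(a_i)-\frac\lambda2a_i^2$ is continuous and convex on $A_i$.
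\item[(A2)] The rewards $f$ and $g$ are Borel, and $f(t,0,m)$ and $g(0,m)$ are bounded. Their gradients $Df$ and $Dg$ in $x$ exist, are bounded by a constant $M_0$, and are $M_0$-Lipschitz in $x$.
\item[(A3)] \emph{(Positive feedback.)} If $x\le y$, $x_i=y_i$ and $m\preceq m'$, then
\[
\partial_if(t,x,m)\le\partial_if(t,y,m')\qquad\text{and}\qquad\partial_ig(x,m)\le\partial_ig(y,m').
\]
\end{enumerate}
\end{ass}

The system \eqref{eq:MFG} goes back, in the case $\Sigma=0$, to \cite{HMC06,LL07}. It is meant to describe the large-population limit of the game in which player $j$ controls
\begin{equation}\label{eq:Nplayer}
dX^j_t=\alpha^j_t\,dt+\sigma\,dB^j_t+\Sigma\,dW_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
with i.i.d.\ pairs $(X^j_0,B^j)$, and receives the reward $J$ with $\mu^N$ in place of $\mu$. Condition (A3) says that moving up is more profitable when the others are higher. Economists call this strategic complementarity, and use it to model bank runs and technology adoption. A typical example for $d=1$ is $g(x,m)=\phi(x)\one_{\{m(0,\infty)>1/2\}}$ with $\phi$ increasing, where investment pays only if a majority invests. Another is $f(t,x,m)=\phi(x)-\int k(x-y)m(dy)$ with $k$ convex and $\phi$ of any shape, which describes mutual attraction in a landscape with several peaks.

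Games of this type are known as \emph{submodular}. Their equilibria have a least and a greatest element \cite{DFFN21,MZ24}, also in the presence of common noise \cite{Dia25}. But beliefs can be self-fulfilling, and the two extremes need not agree. If the common noise is to prevent this, then it must at least satisfy the condition
\begin{equation}\label{eq:N}\tag{N}
\text{some vector in the range of $\Sigma$ has all its components strictly positive.}
\end{equation}
For $d=1$ this just says that $\Sigma\ne0$, and in every dimension it allows $\Sigma$ to have rank one.

\begin{prop}[Self-fulfilling beliefs]\label{prop:multiple}
If \eqref{eq:N} fails, then for every $T>0$ and invertible $\sigma$ there is a game with smooth coefficients that satisfies Assumption \ref{ass} and has at least three equilibria.
\end{prop}

\begin{proof}
Gordan's theorem of the alternative gives $y\ge0$ with $y\cdot y=1$ and $\Sigma^{\top}y=0$. Take $m_0=\delta_0$, $A=\R^d$, $L(a)=\frac12a\cdot a$, $f=0$ and
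\[
g(x,m)=\Lambda\,(y\cdot x)\int\tanh(y\cdot z)\,m(dz),\qquad\Lambda>0.
\]
If the integral takes a deterministic value $r$ at $m=\mu_T$, then $\alpha\equiv\Lambda ry$ is optimal. Hence each root of
\[
r=\E\tanh(\Lambda Tr+y\cdot\sigma B_T)
\]
yields an equilibrium. The right-hand side is odd and bounded in $r$, and its slope at zero exceeds one when $\Lambda$ is large.
\end{proof}

The converse is an instance of a well-known problem in the theory of mean field games, for which see \cite{CD18,Del19,DO24}.

\begin{question}[Restoration of uniqueness]\label{question}
Can a finite-dimensional common noise restore uniqueness in games that depend on the whole law of the population? In particular, does it do so for games with positive feedback?
\end{question}

\noindent The difficulty is that $\mu$ evolves in an infinite-dimensional space, whereas $W$ only translates it. The associated master equation is therefore extremely degenerate, and the parabolic estimates that give uniqueness for finite-dimensional forward--backward systems are unavailable.

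Earlier results avoid this difficulty in one of three ways. The first is to impose a structure that gives uniqueness with or without common noise, such as Lasry--Lions monotonicity \cite{LL07,CDLL19}, displacement monotonicity \cite{GMMZ22} or anti-monotonicity \cite{MZ25}. By Proposition \ref{prop:multiple}, no such condition can cover our class. The second is to consider games that reduce to finite dimensions. The closest result of this kind is that of Foguen Tchuendom \cite{Fog18}, who showed that additive common noise restores uniqueness in linear-quadratic games interacting through the mean; see also \cite{DF20}, and \cite{BCCD21} for finite state spaces. In economics, Frankel and Pauzner \cite{FP00} and Burdzy, Frankel and Pauzner \cite{BFP01} discovered that aggregate shocks remove the multiplicity caused by complementarities. Their games have two actions, so the population is again described by one number. For the forward equation alone, Cardaliaguet and Jourdain \cite{CJ26} have recently studied regularisation by additive common noise when the interaction is through a conditional expectation. The third way, taken by Delarue \cite{Del19} and by Delarue and Ouknine \cite{DO24}, is to replace $W$ by an infinite-dimensional noise, which changes the model. To the best of our knowledge, Question \ref{question} has remained open for games with positive feedback, even when $d=1$ and the coefficients are smooth.

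We approach it through a fixed-point problem for feedback rules. Let $h(p)$ be the maximiser of $a\mapsto a\cdot p-L(a)$ over $A$. Suppose that a player at $x$ uses the control $h(V(t,m)(x))$ when the population has law $m$ at time $t$. We define the best response $U=\Gamma[V]$ by requiring, for all $(t,m,x)$, that
\begin{equation}\label{eq:Gamma}
\begin{cases}
dX_s=h\bigl(V(s,\mu_s)(X_s)\bigr)ds+\sigma dB_s+\Sigma dW_s,\quad X_t\sim m,\quad \mu_s=\mathrm{Law}(X_s\,|\,W)\\[2pt]
dY_s=h\bigl(U(s,\mu_s)(Y_s)\bigr)ds+\sigma dB_s+\Sigma dW_s,\quad Y_t=x\\[2pt]
U(t,m)(x)=\E\bigl[Dg(Y_T,\mu_T)+\int_t^TDf(s,Y_s,\mu_s)\,ds\bigr],
\end{cases}
\end{equation}
with $X_t$ independent of $(B,W)$. The equation $\Gamma[V]=V$ is the master equation for the gradient of the value function, written along its characteristics.

\subsection{Main results}

We show that \eqref{eq:N} is also sufficient: under this condition the game \eqref{eq:MFG} has exactly one equilibrium (Theorem \ref{thm:unique}). The results are listed in the order in which they are proved.

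Let $\cK$ be the set of maps $\R^d\to\R^d$ that are bounded by $M$ and $K$-Lipschitz, where the constants $M$ and $K$ are fixed at the start of Section \ref{sec:response}. Measurability in $\cK$ refers to locally uniform convergence, and $\|\cdot\|$ is the supremum norm. The failure of $\phi\in\cK$ to lie below $\psi\in\cK$ in the sense of (A3) is measured by the \emph{defect}
\[
\df(\phi,\psi):=\sup\bigl\{(\phi^i(x)-\psi^i(y))^+:\ 1\le i\le d,\ x\le y,\ x_i=y_i\bigr\}.
\]

\begin{defn}\label{def:S}
For $\ell>0$, let $\cS(\ell)$ be the set of Borel maps $V:[0,T]\times\cP\to\cK$ such that, for all $t<T$ and $\varepsilon\ge0$,
\[
m\preceq m'+\varepsilon\one\quad\Longrightarrow\quad\df\bigl(V(t,m),V(t,m')\bigr)\le\frac{\ell\,\varepsilon}{\sqrt{T-t}}.
\]
We write $\|V\|_t:=\sup\{\|V(s,m)\|:s\in[t,T],\ m\in\cP\}$.
\end{defn}

\noindent The case $\varepsilon=0$ says that $V$ has positive feedback. Moreover, if $\cW_q$ denotes the $q$-Wasserstein distance, then every $V\in\cS(\ell)$ satisfies
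\begin{equation}\label{eq:Winf}
\|V(t,m)-V(t,m')\|\le\frac{\ell}{\sqrt{T-t}}\,\cW_\infty(m,m').
\end{equation}

The first step is a trapping argument. A population whose feedback is within $\kappa$ of $V$ stays between two populations that follow $V$ exactly, but whose common noise has been given a drift of order $\pm\kappa$. Girsanov's Theorem removes these drifts, and we obtain a Volterra estimate.

\begin{thm}[Contraction]\label{thm:contraction}
Assume \eqref{eq:N}. The map $\Gamma$ is well defined on each $\cS(\ell)$, and there is a constant $C$, independent of $\ell$, such that
\[
\|\Gamma[V]-\Gamma[V']\|_t^2\le C\int_t^T\|V-V'\|_s^2\,ds\qquad\text{for all }V,V'\in\cS(\ell),\ t\le T.
\]
\end{thm}

Next we need $\Gamma$ to return a regular rule, although $f$ and $g$ have no regularity in the measure. A finite-dimensional noise cannot in general make two nearby populations meet. It can, however, make the lower one \emph{overtake} the higher one, and under (A3) this is just as useful. The time needed is a first passage time of a scalar Brownian motion.

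\begin{thm}[Stability and fixed point]\label{thm:fixed}
Assume \eqref{eq:N}. There is a constant $\ell_\star$ such that $\Gamma$ maps $\cS(\ell)$ into $\cS(\ell_\star)$ for every $\ell>0$. Consequently $\Gamma$ has a unique fixed point $V^\star$ in $\bigcup_\ell\cS(\ell)$. It lies in $\cS(\ell_\star)$, and for some constant $C$,
\[
\|\Gamma^n[V]-V^\star\|_0\le2M\sqrt{C^n/n!}\qquad\text{for all }V\in\textstyle\bigcup_\ell\cS(\ell),\ n\ge1.
\]
\end{thm}

The trapping argument asks nothing of the trapped population beyond the size of its deviation from $V$. It therefore applies to an arbitrary equilibrium, which is not known beforehand to be Markovian, monotone in any sense, or adapted to $W$.

\begin{thm}[Common noise restores uniqueness]\label{thm:unique}
Suppose that Assumption \ref{ass} and \eqref{eq:N} hold, and let $T>0$ and $m_0\in\cP$ be arbitrary. On every basis, the game \eqref{eq:MFG} has exactly one equilibrium, up to indistinguishability. It is strong, and its optimal control is $\alpha_t=h(V^\star(t,\mu_t)(X_t))$. If $\mu'$ is the equilibrium started from $m_0'$, then almost surely
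\[
\sup_{t\le T}\cW_\infty(\mu_t,\mu'_t)\le C\,\cW_\infty(m_0,m_0')
\]
for a deterministic constant $C$, and $m_0\preceq m_0'$ implies $\mu_t\preceq\mu_t'$ for all $t$.
\end{thm}

\noindent Together with Proposition \ref{prop:multiple}, this identifies exactly the matrices $\Sigma$ that restore uniqueness throughout the class. Since weak equilibria are covered, it also identifies the limit of the finite games. Below, a closed-loop control is a progressively measurable function of the paths of all $N$ states.

\begin{cor}[Convergence of Nash equilibria]\label{cor:Nash}
In the setting of Theorem \ref{thm:unique}, suppose that $A$ is compact and that $f$ and $g$ extend to bounded, jointly continuous functions, with $m$ ranging over all probability measures. Let $\mu^N$ be the empirical flow of any closed-loop $\varepsilon_N$-Nash equilibrium of \eqref{eq:Nplayer}, where $\varepsilon_N\to0$. Then $\mu^N$ converges in law, as a continuous measure-valued process, to the equilibrium of \eqref{eq:MFG}.
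\end{cor}

\begin{rem}[Origin of the method]
The strategy comes from the work of Hambly, Ledger and S{\o}jmark \cite{HLS19} on a McKean--Vlasov equation with contagious defaults. They construct a regular solution by a fixed-point argument and trap any other solution between it and slightly shifted regular solutions. Their basic estimate turns a spatial gap into a first passage probability. Their problem involves neither control nor common noise. Translating an aggregate shock in order to compare equilibria is the idea of \cite{FP00,BFP01}, and comparison was combined with Girsanov's Theorem for forward equations in \cite{GP93}. Our overtaking argument uses the reflection coupling of \cite{LR86}. Couplings that aim for order instead of coalescence are familiar from the ergodic theory of monotone Markov chains \cite{KS12}.
\end{rem}

\begin{rem}[Scope]
Condition (A3) cannot simply be dropped (Example \ref{ex:sync}). The linear-quadratic games of \cite{Fog18} have unbounded gradients and need not satisfy (A3), so that result is not a special case of ours. We do not study the limit $\Sigma\to0$, nor the differentiability of $V^\star$.
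\end{rem}

\subsubsection*{Overview of the paper}

Section \ref{sec:response} solves the problem of a single player and compares her responses to two environments. Section \ref{sec:trap} contains the trapping argument and the proof of Theorem \ref{thm:contraction}. Theorem \ref{thm:fixed} is proved in Section \ref{sec:overtake} by overtaking. Section \ref{sec:unique} deduces Theorem \ref{thm:unique} and Corollary \ref{cor:Nash}. Section \ref{sec:ext} extends \eqref{eq:Winf} to other Wasserstein distances when the coefficients are Lipschitz, and closes with two examples.

\section{Best responses and their comparison}\label{sec:response}

From now on $C$ denotes a constant that may change from line to line and depends only on $d$, $T$, $\sigma$, $\Sigma$, $A$, $L$ and $M_0$. By (A1) we have $h(p)=(h_i(p_i))_{i\le d}$, where each $h_i$ is nondecreasing and $\lambda^{-1}$-Lipschitz, and
\begin{equation}\label{eq:concave}
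a\cdot p-L(a)\le h(p)\cdot p-L(h(p))-\tfrac\lambda2|a-h(p)|^2\qquad\text{for }a\in A.
\end{equation}
We set
\[
M:=(1+T)M_0,\qquad\bar h:=\sup_{|p|\le M}|h(p)|,\qquad K:=C_0M,
\]
with $C_0$ given by the following standard estimate. This is our only use of the invertibility of $\sigma$.

\begin{lem}[Gradient bound]\label{lem:gradient}
There is a constant $C_0\ge1$, depending only on $d$, $T$, $\sigma$ and $\bar h$, with the following property. Let $b_r(z)$ be measurable, bounded by $\bar h$, and Lipschitz in $z$ uniformly in $r$. Let $dZ_r=b_r(Z_r)dr+\sigma dB_r$ with $Z_t=z$. If $\phi$ is bounded and $1$-Lipschitz and $t\le s\le T$, then $z\mapsto\E^1\phi(Z_s)$ is $C_0$-Lipschitz.
\end{lem}

\begin{proof}
By mollification we may take $b$ and $\phi$ smooth with bounded derivatives. If $(P_r)$ is the semigroup of $\sigma B$, then $u_t(z):=\E^1\phi(Z_s)$ satisfies $u_t=P_{s-t}\phi+\int_t^sP_{r-t}(b_r\cdot Du_r)dr$. Since $\|DP_r\psi\|\le Cr^{-1/2}\|\psi\|$, this gives
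\[
\|Du_t\|\le\|D\phi\|+C\bar h\int_t^s(r-t)^{-1/2}\|Du_r\|\,dr.
\]
Iterate this inequality once and apply Gr\"onwall's lemma.
\end{proof}

\subsection{The response field}

It is convenient to subtract the common noise from the state, so that it enters only through random coefficients. Fix a basis and an initial time $t$. By \emph{data} we mean a progressively measurable process $(\varphi_s)_{s\in[t,T]}$ and a $\cG_T$-measurable variable $\gamma$ on $\Omega$, whose values are maps $\R^d\to\R^d$ that are bounded by $M_0$ and $M_0$-Lipschitz. For a progressively measurable $\cK$-valued process $p$ on $\Omega$, we solve
\begin{equation}\label{eq:Z}
Z^{s,z}_r=z+\int_s^rh\bigl(p_u(Z^{s,z}_u)\bigr)du+\sigma(B_r-B_s)
\end{equation}
path by path, and put
\[
\Xi^p_s(z):=\E^1\Bigl[\gamma(Z^{s,z}_T)+\int_s^T\varphi_r(Z_r^{s,z})\,dr\Bigr].
\]
At each point of $\Omega$, Lemma \ref{lem:gradient} and Gr\"onwall's lemma give, respectively,
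\begin{equation}\label{eq:Xi}
\Xi^p_s\in\cK\qquad\text{and}\qquad\|\Xi^p_s-\Xi^q_s\|\le C\int_s^T\|p_r-q_r\|\,dr.
\end{equation}

\begin{lem}[Adjoint field]\label{lem:adjoint}
Up to modification, there is a unique progressively measurable $\cK$-valued process $p$ such that $p_s(z)=\E[\Xi^p_s(z)\,|\,\cG_s]$ for all $s\in[t,T]$ and $z\in\R^d$. We call it the adjoint field of $(\varphi,\gamma)$. It has the following properties.
\begin{enumerate}
\item[(i)] If $\zeta$ is $\cF_s$-measurable, then $p_s(\zeta)=\E\bigl[\gamma(Z_T^{s,\zeta})+\int_s^T\varphi_r(Z_r^{s,\zeta})dr\,\big|\,\cF_s\bigr]$.
\item[(ii)] Let $\Q$ be equivalent to $\PP$, and suppose that $|\E^\Q[\xi|\cG_s]-\E[\xi|\cG_s]|\le\eta$ for all $s\in[t,T]$ and all $\cG_T$-measurable $\xi$ with $|\xi|\le1$, where $\eta$ is a constant. If $q$ is the adjoint field of the same data under $\Q$, then $\|p_t-q_t\|\le C\eta$.
\end{enumerate}
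\end{lem}

\begin{proof}
Taking optional projections at rational $z$ and extending by continuity, we obtain a progressively measurable $\cK$-valued version of $\E[\Xi^p_s|\cG_s]$. This defines a map on the space of such processes, which is complete for the distance $\sup_s\esssup\|p_s-q_s\|$. By \eqref{eq:Xi}, its $n$th iterate has Lipschitz constant at most $(CT)^n/n!$. Hence it has a unique fixed point.

For (i), condition first on $\cG_T\vee\cF_s$. The increments of $B$ after time $s$ are independent of this $\sigma$-field, so the result is $\Xi^p_s(\zeta)$. Next, $\E[\Xi^p_s(z)|\cF_s]=p_s(z)$, because $(X_0,B)$ is independent of $\cG_T$. Both $\Xi^p_s$ and $p_s$ are Lipschitz, so we may replace $z$ by $\zeta$ by approximating $\zeta$ with countably valued variables.

For (ii), write
\[
p_s-q_s=\E[\Xi_s^p-\Xi_s^q|\cG_s]+\bigl(\E[\Xi^q_s|\cG_s]-\E^\Q[\Xi^q_s|\cG_s]\bigr).
\]
The function $a(s):=\sup_{r\ge s}\esssup\|p_r-q_r\|$ then satisfies $a(s)\le C\int_s^Ta(r)dr+M\eta$, and Gr\"onwall's lemma applies.
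\end{proof}

Given a continuous adapted $\cP$-valued process $\mu$ on $[t,T]$, put $N_s:=\Sigma(W_s-W_t)$ and
\begin{equation}\label{eq:data}
\varphi_s(z):=Df(s,z+N_s,\mu_s),\qquad\gamma(z):=Dg(z+N_T,\mu_T).
\end{equation}
If $p$ is the adjoint field of these data, we call $v_s(x):=p_s(x-N_s)$ the \emph{response field} to $(\mu,W)$. Equivalently, $v$ is the unique progressively measurable $\cK$-valued solution of
\begin{equation}\label{eq:response}
v_s(x)=\E\Bigl[Dg(Y_T,\mu_T)+\int_s^TDf(r,Y_r,\mu_r)\,dr\,\Big|\,\cG_s\Bigr],
\end{equation}
where $dY_r=h(v_r(Y_r))dr+\sigma dB_r+\Sigma dW_r$ and $Y_s=x$. In particular $v_s$ does not depend on the initial time $t\le s$. The definition makes sense with any continuous adapted process in place of $W$, and we shall use this freedom.

As the rewards are not concave in the state, the optimality of the associated control needs an argument.

\begin{lem}[Verification]\label{lem:verification}
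Let $v$ be the response field to $(\mu,W)$ on $[0,T]$. Then the feedback control $\alpha_s=h(v_s(X_s))$ is the unique maximiser of $J$, up to $ds\otimes\PP$-null sets.
\end{lem}

\begin{proof}
Let $\alpha$ be any control with $J(\alpha)>-\infty$. Let $\alpha^{(t)}$ be the control that agrees with $\alpha$ before time $t$ and follows the feedback afterwards. Fix $t<t+\delta\le T$, write $a=\alpha^{(t)}$ and $a'=\alpha^{(t+\delta)}$, and let $X$ and $X'$ be the corresponding states. They agree up to time $t$ and solve the same Lipschitz equation after time $t+\delta$. Therefore
\[
\sup_s|X'_s-X_s|^2\le C\Bigl(\int_t^{t+\delta}|a'_s-a_s|\,ds\Bigr)^2\le C\delta\int_t^T|a_s'-a_s|^2ds.
\]
Expand $f$ and $g$ to first order around $X$, and insert $X'_r-X_r=\int_t^r(a'_s-a_s)ds$. Fubini's Theorem and Lemma \ref{lem:adjoint}(i) give
\[
J(a')-J(a)\le\E\int_t^T\bigl\{v_s(X_s)\cdot(a_s'-a_s)-L(a'_s)+L(a_s)\bigr\}ds+C\,\E\sup_s|X'_s-X_s|^2.
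\]
Since $a_s=h(v_s(X_s))$ for $s\ge t$, it follows from \eqref{eq:concave} that
\[
J(\alpha^{(t+\delta)})-J(\alpha^{(t)})\le-\bigl(\tfrac\lambda2-C\delta\bigr)\,\E\int_0^T|\alpha_s^{(t+\delta)}-\alpha_s^{(t)}|^2ds.
\]
Sum over a partition of $[0,T]$ whose mesh satisfies $C\delta<\lambda/2$. We obtain $J(\alpha)=J(\alpha^{(T)})\le J(\alpha^{(0)})$. Equality forces all the intermediate controls to coincide, and then $\alpha=\alpha^{(0)}$.
\end{proof}

\subsection{Comparison}

For $\phi,\psi\in\cK$, any index $i$ and any $x,y\in\R^d$, we have
\begin{equation}\label{eq:basic}
\phi^i(x)-\psi^i(y)\le\df(\phi,\psi)+K\max\bigl\{|(x-y)^+|,\,|x_i-y_i|\bigr\}.
\end{equation}
To see this, replace $x$ by the point with $i$th coordinate $y_i$ and other coordinates $x_j\wedge y_j$. We deduce a quantitative form of the classical comparison principle for cooperative differential equations.

\begin{lem}\label{lem:kamke}
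Let $x$ and $y$ be paths in $\R^d$ whose difference is absolutely continuous and satisfies
\[
\tfrac{d}{ds}(x_s-y_s)\le h(\phi_s(x_s))-h(\psi_s(y_s))-\lambda^{-1}\kappa(s)\one,
\]
with $\phi_s,\psi_s\in\cK$. Then $r_s:=|(x_s-y_s)^+|$ satisfies $\lambda\dot r_s\le(\df(\phi_s,\psi_s)-\kappa(s))^++Kr_s$ for almost every $s$.
\end{lem}

\begin{proof}
Take an interior time $s$ at which $r$ and $x-y$ are differentiable. If $r_s=0$, then $\dot r_s=0$. Otherwise $r_s=x^i_s-y^i_s$ for some $i$. As $r\ge x^i-y^i$ at all times, the two derivatives agree at $s$. The maximum in \eqref{eq:basic} equals $r_s$ for this $i$, and $h_i$ is nondecreasing and $\lambda^{-1}$-Lipschitz, so the claim follows.
\end{proof}

\begin{prop}[Comparison]\label{prop:comparison}
Let $p$ and $p'$ be the adjoint fields of $(\varphi,\gamma)$ and $(\varphi',\gamma')$ on the same basis. Then
\[
\df(p_t,p_t')\le C\,\E[R_t\,|\,\cG_t],\qquad\text{where }R_t:=\df(\gamma,\gamma')+\int_t^T\df(\varphi_s,\varphi_s')\,ds.
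\]
\end{prop}

\begin{proof}
Write $e_s:=\df(p_s,p_s')$. Fix $i$ and $x\le y$ with $x_i=y_i$. Let $Z$ and $Z'$ solve \eqref{eq:Z} with the same $B$ and with the fields $p$ and $p'$, started at time $t$ from $x$ and $y$. Put
\[
D_s:=p^i_s(Z_s)-p'^{\,i}_s(Z'_s),\qquad r_s:=\max\bigl\{|(Z_s-Z'_s)^+|,\,|Z^i_s-Z'^{\,i}_s|\bigr\}.
\]
We bound the first entry of the maximum by Lemma \ref{lem:kamke} and the second directly from \eqref{eq:Z}. Together with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:Dr}
\lambda r_s\le\int_t^s(e_u+Kr_u+|D_u|)\,du\qquad\text{and}\qquad D_s^+\le e_s+Kr_s.
\end{equation}

The term $|D_u|$ is not controlled by the defect, but its expectation is, on the event that matters. Let $G\in\cG_t$ be contained in $\{D_t>0\}$, and write $\E_G[\,\cdot\,]:=\E[\,\cdot\,\one_G]$. By Lemma \ref{lem:adjoint}(i) and \eqref{eq:basic},
\begin{align*}
0\le\E_GD_t&=\E_G\Bigl[D_s+\int_t^s\bigl(\varphi^i_u(Z_u)-\varphi'^{\,i}_u(Z'_u)\bigr)du\Bigr]\\
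&\le\E_G\Bigl[D_s+R_t+K\int_t^sr_u\,du\Bigr].
\end{align*}
Since $|D_s|=2D_s^+-D_s$, we deduce that
\[
\E_G|D_s|\le\E_G\Bigl[2e_s+2Kr_s+R_t+K\int_t^sr_u\,du\Bigr].
\]
Insert this into the first inequality of \eqref{eq:Dr}. Gr\"onwall's lemma gives $\E_Gr_s\le C\,\E_G[R_t+\int_t^Te_udu]$ for all $s\in[t,T]$. Using Lemma \ref{lem:adjoint}(i) and \eqref{eq:basic} once more,
\[
\E_GD_t\le\E_G\Bigl[R_t+Kr_T+K\int_t^Tr_u\,du\Bigr]\le C\,\E_G\Bigl[R_t+\int_t^Te_u\,du\Bigr].
\]
As $G$ was arbitrary, this bounds $D_t^+$ almost surely by the corresponding conditional expectation. Taking the supremum over $i$ and rational $x,y$, we get
\[
e_t\le C\,\E\Bigl[R_t+\int_t^Te_u\,du\,\Big|\,\cG_t\Bigr].
\]
The same holds at each time $s\ge t$, and $R_s\le R_t$. Hence $\E_Ge_s\le C\E_GR_t+C\int_s^T\E_Ge_u\,du$ for every $G\in\cG_t$, and Gr\"onwall's lemma completes the proof.
\end{proof}

\begin{cor}\label{cor:comparison}
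Let $W$ and $W'$ be continuous adapted processes, and let $v$ and $v'$ be the response fields to $(\mu,W)$ and $(\mu',W')$ under $\PP$. Then
\[
\df(v_t,v_t')\le C\,\E\Bigl[\Delta_T+\int_t^T\Delta_s\,ds\,\Big|\,\cG_t\Bigr],
\]
where $\Delta_s:=\one_{\{\mu_s\not\preceq\mu_s'\}}+|(W_s-W_t)-(W'_s-W'_t)|$.
\end{cor}

\begin{proof}
We have $v_t=p_t$ and $v_t'=p_t'$ for the data \eqref{eq:data}. If $\mu_s\preceq\mu'_s$, then (A2) and (A3) give $\df(\varphi_s,\varphi_s')\le M_0|N_s-N_s'|$. In any case $\df(\varphi_s,\varphi'_s)\le2M_0$. The same bounds hold for $\df(\gamma,\gamma')$ with $s=T$.
\end{proof}

\section{Trapping and contractivity of $\Gamma$ --- proof of Theorem \ref{thm:contraction}}\label{sec:trap}

We now turn to the population. Because the common noise is additive, its path can be frozen. Let $\omega$ be a continuous path in $\R^d$ and let $w:[t,T]\to\cK$ be measurable. We say that a deterministic flow $(\mu_s)_{s\in[t,T]}$ is \emph{driven by} $(w,\omega)$ if $\mu_s$ is the law of
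\begin{equation}\label{eq:driven}
X_s=\xi+\int_t^sh(w_r(X_r))\,dr+\sigma(B_s-B_t)+\Sigma(\omega_s-\omega_t),
\end{equation}
where $\xi\sim\mu_t$ is independent of $B$. Since $B$ has independent increments, the flow is then also driven by $(w,\omega)$ on $[s,T]$ for each $s\ge t$. If $\mu'$ is driven by $(w',\omega)$, then coupling the two equations and applying Gr\"onwall's lemma gives
\begin{equation}\label{eq:flowstab}
\cW_q(\mu_s,\mu_s')\le C\,\cW_q(\mu_t,\mu_t')+C\int_t^s\|w_r-w'_r\|\,dr,\qquad1\le q\le\infty.
\end{equation}

\begin{lem}[Construction of $\Gamma$]\label{lem:Gamma}
Let $V\in\cS(\ell)$.
\begin{enumerate}
\item[(i)] For every $(t,m,\omega)$ there is a unique flow with $\mu_t=m$ that is driven by $(V(\cdot,\mu_\cdot),\omega)$. We denote it by $\mu_s=\Psi^V_{t,s}(m,\omega)$. It is Borel in $(t,s,m,\omega)$, depends on $\omega$ only through its increments on $[t,s]$, and satisfies $\mu_r=\Psi^V_{s,r}(\mu_s,\omega)$ for $t\le s\le r$.
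\item[(ii)] There is a unique Borel map $U=\Gamma[V]:[0,T]\times\cP\to\cK$ satisfying \eqref{eq:Gamma}.
\item[(iii)] On any basis, let $\mu_t$ be $\cG_t$-measurable and put $\mu_s=\Psi^V_{t,s}(\mu_t,W)$ for $s\ge t$. Then the response field to $(\mu,W)$ is $v_s=\Gamma[V](s,\mu_s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Start all flows from $m$. Let $\mu^0$ be driven by $(0,\omega)$, and let $\mu^{n+1}$ be driven by $(V(\cdot,\mu^n_\cdot),\omega)$. By \eqref{eq:flowstab} the $\cW_\infty$-distances between these flows are bounded, and with \eqref{eq:Winf} we get
\[
\cW_\infty(\mu^{n+1}_s,\mu^n_s)\le C\ell\int_t^s(T-r)^{-1/2}\,\cW_\infty(\mu_r^n,\mu_r^{n-1})\,dr.
\]
The weight is integrable, so the iteration converges to a solution. The same estimate gives uniqueness, and hence the flow property. The remaining two properties hold for each iterate and pass to the limit.

(ii) Regard the last line of \eqref{eq:Gamma} as a map on Borel $\cK$-valued functions $U$. Its value at $(t,m)$ is $\E\,\Xi_t^p$, for the data \eqref{eq:data} and the process $p_s(z)=U(s,\mu_s)(z+N_s)$. By \eqref{eq:Xi} this value lies in $\cK$, and some iterate of the map is a contraction for $\|\cdot\|_0$.

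(iii) Insert $v_r=U(r,\mu_r)$ into the right-hand side of \eqref{eq:response}. By (i), the variable inside the expectation is a Borel function of $\mu_s$ and of the increments of $(B,W)$ after time $s$. These increments are independent of $\cG_s$, so the conditional expectation equals $U(s,\mu_s)(x)$ by \eqref{eq:Gamma}. The claim follows from uniqueness for \eqref{eq:response}.
\end{proof}

Assume \eqref{eq:N} from here on, and fix $\theta\in\R^d$ and $c>0$ such that
\begin{equation}\label{eq:theta}
\theta\cdot\theta=1\qquad\text{and}\qquad\Sigma\theta\ge c\one.
\end{equation}
A drift of the common noise in the direction $\theta$ lifts every coordinate of every player. It can therefore dominate an error in the feedback, however that error varies across the population.

\begin{lem}[Trapping]\label{lem:trap}
Let $V\in\cS(\ell)$, and let $\mu$ be driven by $(w,\omega)$ on $[t,T]$. Suppose that $\|w_s-V(s,\mu_s)\|\le\kappa(s)$ for almost every $s$, with $\kappa$ bounded and measurable. Put
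\begin{equation}\label{eq:shift}
\omega^\pm_s:=\omega_s\pm\frac{\theta}{c\lambda}\int_t^{s\vee t}\kappa(r)\,dr.
\end{equation}
If $m^-\preceq\mu_t\preceq m^+$, then
\[
\Psi^V_{t,s}(m^-,\omega^-)\preceq\mu_s\preceq\Psi^V_{t,s}(m^+,\omega^+)\qquad\text{for all }s\in[t,T].
\]
In particular, taking $\kappa=0$, the map $m\mapsto\Psi^V_{t,s}(m,\omega)$ preserves the order $\preceq$.
\end{lem}

\begin{proof}
Let $\mu^+_s:=\Psi^V_{t,s}(m^+,\omega^+)$. Realise $\mu$ and $\mu^+$ as the laws of solutions $X$ and $X^+$ to \eqref{eq:driven}, with the same $B$ and with $X_t\le X_t^+$. Set $r_s:=|(X_s-X_s^+)^+|$ and $\rho(s):=\esssup r_s$. The function $\rho$ is Lipschitz and $\rho(t)=0$, because $X-X^+$ has a bounded derivative. Since $\mu_s\preceq\mu_s^++\rho(s)\one$, Definition \ref{def:S} gives
\[
\df\bigl(w_s,V(s,\mu_s^+)\bigr)\le\kappa(s)+\df\bigl(V(s,\mu_s),V(s,\mu_s^+)\bigr)\le\kappa(s)+\frac{\ell\rho(s)}{\sqrt{T-s}}.
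\]
By \eqref{eq:theta}, the additional drift of $X^+$ is at least $\lambda^{-1}\kappa(s)\one$. So Lemma \ref{lem:kamke} applies, and after integrating and taking the essential supremum we find
\[
\lambda\rho(s)\le\int_t^s\Bigl(\frac{\ell}{\sqrt{T-u}}+K\Bigr)\rho(u)\,du.
\]
Hence $\rho=0$, which is the upper bound. The lower bound follows in the same way from $|(X^-_s-X_s)^+|$.
\end{proof}

The next proposition bounds the width of the trap, as seen by a single player. No regularity or monotonicity in the measure is required of $w$.

\begin{prop}[Width of the trap]\label{prop:width}
Let $V\in\cS(\ell)$. On any basis, let $\mu$ be continuous and adapted, let $w$ be progressively measurable and $\cK$-valued, and suppose that $\mu$ is almost surely driven by $(w,W)$ on $[t,T]$. Let $\kappa:[t,T]\to[0,2M]$ be deterministic and measurable, with $\|w_s-V(s,\mu_s)\|\le\kappa(s)$ almost surely for each $s$. Then the response field $v$ to $(\mu,W)$ satisfies
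\[
\|v_t-\Gamma[V](t,\mu_t)\|^2\le C\int_t^T\kappa(s)^2\,ds\qquad\text{almost surely.}
\]
\end{prop}

\begin{proof}
Let $I:=(\int_t^T\kappa^2)^{1/2}$. Define $W^\pm$ from $W$ by \eqref{eq:shift}, and set $\mu^\pm_s:=\Psi^V_{t,s}(\mu_t,W^\pm)$. By Fubini's Theorem and Lemma \ref{lem:trap}, almost surely $\mu_s^-\preceq\mu_s\preceq\mu_s^+$ for all $s\ge t$. Let $v^\pm$ be the response fields to $(\mu^\pm,W^\pm)$ under $\PP$. Since $|W^\pm-W|\le CI$, Corollary \ref{cor:comparison} gives
\begin{equation}\label{eq:sandwich}
v_t^-(x)-CI\one\le v_t(x)\le v_t^+(x)+CI\one\qquad\text{for all }x.
\end{equation}

Now put $k:=\kappa/(c\lambda)$ and define $\Q^\pm$ by $d\Q^\pm/d\PP=\mathcal E^\pm_T$, where
\[
\mathcal E^\pm_s:=\exp\Bigl\{\mp\int_t^sk(r)\,\theta\cdot dW_r-\frac12\int_t^sk(r)^2dr\Bigr\}.
\]
By Girsanov's Theorem, $W^\pm$ is a $(\cG_s)$-Brownian motion under $\Q^\pm$. Lemma \ref{lem:Gamma}(iii) then shows that the response field to $(\mu^\pm,W^\pm)$ under $\Q^\pm$ equals $\Gamma[V](t,\mu_t)$ at time $t$, for both choices of sign. Moreover, for $|\xi|\le1$ and $s\ge t$,
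\begin{align*}
\bigl|\E^{\Q^\pm}[\xi|\cG_s]-\E[\xi|\cG_s]\bigr|&\le\E\bigl[(\mathcal E_T^\pm/\mathcal E^\pm_s-1)^2\,\big|\,\cG_s\bigr]^{1/2}\\
&=\bigl(e^{\int_s^Tk^2}-1\bigr)^{1/2}\le CI,
\end{align*}
where the last step uses $\kappa\le2M$. Lemma \ref{lem:adjoint}(ii) therefore gives $\|v_t^\pm-\Gamma[V](t,\mu_t)\|\le CI$. Combined with \eqref{eq:sandwich}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Fix $(t,m)$ and apply Proposition \ref{prop:width} with
\[
\mu_s=\Psi^{V'}_{t,s}(m,W),\qquad w_s=V'(s,\mu_s),\qquad\kappa(s)=\|V-V'\|_s.
\]
By Lemma \ref{lem:Gamma}(iii) we have $v_t=\Gamma[V'](t,m)$, so
\[
\|\Gamma[V'](t,m)-\Gamma[V](t,m)\|^2\le C\int_t^T\|V-V'\|_s^2\,ds.
\]
The right-hand side is nonincreasing in $t$, so we may take the supremum on the left over all $m$ and all later times.
\end{proof}

\section{Overtaking and the fixed point --- proof of Theorem \ref{thm:fixed}}\label{sec:overtake}

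Two populations that follow the same rule can drift apart at a speed of at most $2\bar h$. Over short times this is negligible next to a Brownian fluctuation. We use this to reverse a small initial lead.

\begin{lem}[Overtaking]\label{lem:overtake}
Let $V\in\cS(\ell)$, $t<T$, $\varepsilon\ge0$ and $m\preceq m'+\varepsilon\one$. On any basis there is a second $(\cG_s)$-Brownian motion $W'$ such that the flows $\mu_s=\Psi^V_{t,s}(m,W)$ and $\mu'_s=\Psi^V_{t,s}(m',W')$ satisfy
\[
\PP(\mu_s\not\preceq\mu_s')+\E\bigl|(W_s-W_t)-(W'_s-W'_t)\bigr|\le\frac{C\varepsilon}{\sqrt{s-t}}\qquad\text{for }t<s\le T.
\]
The constant $C$ does not depend on $\ell$.
\end{lem}

\begin{proof}
Let $\beta_s:=\theta\cdot(W_{s\vee t}-W_t)$, and define
\[
\tau:=\inf\{s\in[t,T]:\varepsilon+2\bar h(s-t)+2c\beta_s\le0\},\qquad W'_s:=W_s-2\beta_{s\wedge\tau}\,\theta,
\]
with $\inf\emptyset=\infty$. Thus the component of $W$ along $\theta$ is reflected between times $t$ and $\tau$. By L\'evy's characterisation, $W'$ is a $(\cG_s)$-Brownian motion.

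Freeze a path of $W$ with $\tau\le T$. Realise the two flows by solutions $X$ and $X'$ to \eqref{eq:driven}, with the same $B$ and with $X_t\le X_t'+\varepsilon\one$. Since $\beta_\tau\le0$, \eqref{eq:theta} gives
\[
X_\tau-X_\tau'\le\bigl(\varepsilon+2\bar h(\tau-t)\bigr)\one+2\beta_\tau\Sigma\theta\le\bigl(\varepsilon+2\bar h(\tau-t)+2c\beta_\tau\bigr)\one\le0.
\]
Hence $\mu_\tau\preceq\mu'_\tau$. After time $\tau$ the two noises have the same increments. The flow property and the last part of Lemma \ref{lem:trap} then give $\mu_s\preceq\mu_s'$ for all $s\ge\tau$.

It remains to estimate $\tau$. Put $a:=\varepsilon/(2c)$ and $b:=\bar h/c$, and let $\Phi$ be the standard normal distribution function. The first passage law of a Brownian motion with drift gives, for $0<u\le T-t$,
\[
\PP(\tau>t+u)=\Phi\Bigl(\frac{bu+a}{\sqrt u}\Bigr)-e^{-2ab}\,\Phi\Bigl(\frac{bu-a}{\sqrt u}\Bigr)\le\frac a{\sqrt u}+2ab\le\frac{C\varepsilon}{\sqrt u}.
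\]
This bounds the probability in the statement. Integrating in $u$, it also gives $\E[\tau\wedge T-t]\le C\varepsilon$. Finally, $\beta_{s\wedge\tau}$ has mean zero, and by the definition of $\tau$ its negative part is at most $a+b(s\wedge\tau-t)$. Therefore $\E|\beta_{s\wedge\tau}|\le C\varepsilon$, which bounds the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $V\in\cS(\ell)$ and $m\preceq m'+\varepsilon\one$, and take $\mu$, $\mu'$ and $W'$ from Lemma \ref{lem:overtake}. Both $W$ and $W'$ are Brownian motions under $\PP$. By Lemma \ref{lem:Gamma}(iii), the response fields to $(\mu,W)$ and $(\mu',W')$ are therefore equal at time $t$ to $\Gamma[V](t,m)$ and $\Gamma[V](t,m')$. Taking expectations in Corollary \ref{cor:comparison}, we obtain
\[
\df\bigl(\Gamma[V](t,m),\Gamma[V](t,m')\bigr)\le C\varepsilon\Bigl(\frac1{\sqrt{T-t}}+\int_t^T\frac{ds}{\sqrt{s-t}}\Bigr)\le\frac{\ell_\star\,\varepsilon}{\sqrt{T-t}},
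\]
with $\ell_\star:=C(1+2T)$ independent of $\ell$. Thus $\Gamma[V]\in\cS(\ell_\star)$.

The set $\cS(\ell_\star)$ contains $0$ and is complete for $\|\cdot\|_0$. Iterating Theorem \ref{thm:contraction} gives
\[
\|\Gamma^n[V]-\Gamma^n[V']\|_0^2\le\frac{(CT)^n}{n!}\|V-V'\|_0^2\qquad\text{for }V,V'\in\textstyle\bigcup_\ell\cS(\ell).
\]
The remaining assertions follow from Banach's fixed point theorem and the bound $\|V-V^\star\|_0\le2M$.
\end{proof}

\section{Uniqueness among all equilibria --- proof of Theorem \ref{thm:unique}}\label{sec:unique}

We can now trap an arbitrary equilibrium between two flows that follow $V^\star$. The width of the trap at one time is controlled by its width at later times, and this forces it to vanish.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Fix a basis. Let $\mu$ be a continuous adapted process and let $v$ be the response field to $(\mu,W)$. By Lemma \ref{lem:verification}, the optimal state solves \eqref{eq:driven} from time zero with $(w,\omega)=(v,W)$ and $\xi=X_0$. Its conditional law given $\cG_t$ is obtained by integrating out $(X_0,B)$. Hence $\mu$ is an equilibrium if and only if, almost surely, $\mu_0=m_0$ and $\mu$ is driven by $(v,W)$.

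For existence, take $\mu_t:=\Psi^{V^\star}_{0,t}(m_0,W)$. By Lemma \ref{lem:Gamma}(iii) its response field is $\Gamma[V^\star](t,\mu_t)=V^\star(t,\mu_t)$, which is the field that drives it. So $\mu$ is a strong equilibrium with the stated control.

For uniqueness, let $\mu$ be any equilibrium, with response field $v$, and set
\[
\kappa(t):=\sup_{s\in[t,T]}\esssup\|v_s-V^\star(s,\mu_s)\|.
\]
This function is deterministic, nonincreasing and bounded by $2M$. Apply Proposition \ref{prop:width} with $V=V^\star$ and $w=v$, from each initial time $s\ge t$. Since $\Gamma[V^\star]=V^\star$, we obtain
\[
\kappa(t)^2\le C\int_t^T\kappa(s)^2\,ds\qquad\text{for all }t\le T.
\]
Gr\"onwall's lemma gives $\kappa=0$. Thus $\mu$ is almost surely driven by $(V^\star(\cdot,\mu_\cdot),W)$, and Lemma \ref{lem:Gamma}(i) shows that $\mu_t=\Psi^{V^\star}_{0,t}(m_0,W)$ for all $t$.

The Lipschitz dependence on $m_0$ follows from \eqref{eq:flowstab}, \eqref{eq:Winf} and Gr\"onwall's lemma. The monotone dependence is the last part of Lemma \ref{lem:trap}.
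\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Nash}]
We use the main limit theorem of Lacker and Le Flem \cite{LLF23}. It applies because $A$ is compact and convex, $\sigma$ is invertible, the rewards are bounded and continuous, the drift is the control itself, and the running reward is concave in the control. It states that $(\mu^N)$ is tight and that every limit in law is a \emph{weak semi-Markov equilibrium}. This means a continuous adapted process $\mu$, on a filtered space where $B$ and $W$ are Brownian motions, with the following properties. The variables $X_0$, $B$ and $(\mu,W)$ are independent. There is a feedback $\alpha(t,X_t,\mu,W)$, nonanticipative in $(\mu,W)$, that maximises $J$ among all such feedbacks. Finally, $\mu_t$ is the conditional law of the resulting state $X_t$ given the history of $(\mu,W)$ up to time $t$. The state equations here have unique strong solutions, adapted to $(X_0,B,\mu,W)$.

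Let $(\cG_t)$ be the usual augmentation of the filtration of $(\mu,W)$, which gives a basis. The response field to $(\mu,W)$ agrees $dt\otimes\PP$-almost everywhere with a nonanticipative function of $(\mu,W)$. So the maximiser in Lemma \ref{lem:verification} is one of the competing feedbacks, and $\alpha$ is optimal among all controls. Thus $\mu$ is an equilibrium in our sense. By Theorem \ref{thm:unique}, every limit point has the law of $\Psi^{V^\star}_{0,\cdot}(m_0,W)$.
\end{proof}

\section{Lipschitz coefficients and two examples}\label{sec:ext}

In the existing theory, solutions to the master equation are continued in time for as long as their Lipschitz constant for $\cW_1$ or $\cW_2$ stays finite; see for instance \cite{GMMZ22,BLL24}. The usual estimate for this constant is nonlinear and allows a blow-up. With \eqref{eq:Winf} in hand it becomes linear, and no blow-up occurs.

\begin{thm}[Global Lipschitz bound]\label{thm:Wq}
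Assume \eqref{eq:N} and let $1\le q<\infty$. Suppose that, on the measures with finite $q$th moment, $Df$ and $Dg$ are $\cW_q$-Lipschitz in $m$, uniformly in $(t,x)$. Then the same is true of $V^\star$.
\end{thm}

\begin{proof}
In this proof, constants may also depend on the assumed Lipschitz constant. Suppose that $V\in\cS(\ell_\star)$ and that $V(s,\cdot)$ is $a(s)$-Lipschitz for $\cW_q$, with $a$ continuous. Fix $t$, $m$ and $m'$, and put $\varepsilon:=\cW_q(m,m')$. Let $\mu_s=\Psi^V_{t,s}(m,W)$ and $\mu'_s=\Psi^V_{t,s}(m',W)$, and let $\tilde\mu$ be the flow that starts from $m'$ and is driven by $(V(\cdot,\mu_\cdot),W)$. By \eqref{eq:flowstab} we have $\cW_q(\mu_s,\tilde\mu_s)\le C\varepsilon$. Since $\tilde\mu_t=\mu_t'$, the same estimate with exponent $\infty$ and \eqref{eq:Winf} give
\[
\cW_\infty(\tilde\mu_s,\mu_s')\le C\int_t^s\Bigl(a(r)\,\varepsilon+\frac{\ell_\star}{\sqrt{T-r}}\cW_\infty(\tilde\mu_r,\mu_r')\Bigr)dr.
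\]
By Gr\"onwall's lemma and the triangle inequality, $\cW_q(\mu_s,\mu_s')\le C\varepsilon(1+\int_t^Ta)$.

For the data \eqref{eq:data}, condition (A3) implies $\df(\varphi_s,\varphi_s')\le\|\varphi_s-\varphi_s'\|$, and likewise for $\gamma$. Applying Proposition \ref{prop:comparison} in both directions, we find a constant $C_1$, independent of $a$, such that
\[
\|\Gamma[V](t,m)-\Gamma[V](t,m')\|\le C_1\Bigl(1+\int_t^Ta(r)\,dr\Bigr)\varepsilon.
\]
If $a(t)=C_1e^{C_1(T-t)}$, then the right-hand side equals $a(t)\varepsilon$. This Lipschitz bound therefore holds for all the iterates $\Gamma^n[0]$, and so for their limit $V^\star$.
\end{proof}

In both of the following examples, $d=1$, $\sigma=1$, $\Sigma>0$, $A=\R$, $L(a)=a^2/2$ and $f=0$.

\begin{example}[The rate in \eqref{eq:Winf} is optimal]
Let $g(x,m)=x\operatorname{sgn}(\operatorname{med}m)$, where $\operatorname{med}m$ is the smallest median of $m$. Assumption \ref{ass} holds. If the population starts from $\delta_y$ at time $t$, then its median at time $T$ is within $\bar h(T-t)$ of $y+\Sigma(W_T-W_t)$. It follows from \eqref{eq:Gamma} that
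\[
V^\star\bigl(t,\delta_{\pm\sqrt{T-t}}\bigr)\longrightarrow\pm\bigl(2\Phi(1/\Sigma)-1\bigr)\qquad\text{as }t\uparrow T.
\]
Hence the Lipschitz constant of $V^\star(t,\cdot)$ is exactly of order $(T-t)^{-1/2}$.
\end{example}

The second example rests on the observation of Lacker and Webster \cite{LW15} that additive common noise can be removed from a translation invariant game.

\begin{example}[Positive feedback is needed]\label{ex:sync}
Let $m_0=\delta_0$ and $z(m):=\int e^{iy}m(dy)$. Choose a smooth function $\chi$ that vanishes on $[0,e^{-T/2}]$ and equals $1/r$ near $r=1$, and put
\[
g(x,m):=\Lambda\,\chi(|z(m)|)\operatorname{Re}\bigl(e^{-ix}z(m)\bigr).
\]
Conditions (A1), (A2) and \eqref{eq:N} hold. The uncontrolled population has $|z(\mu_T)|=e^{-T/2}$, so $g(\cdot,\mu_T)=0$ and $\alpha=0$ gives an equilibrium.

Now consider the terminal reward $\Lambda\cos(X_T-\Sigma W_T)$. By the Cole--Hopf transformation, its optimal control makes $X_T-\Sigma W_T$ independent of $\cG_T$, with law $\nu(dy)\propto\exp\{\Lambda\cos y-y^2/(2T)\}dy$. The number $z(\nu)$ is real and tends to one as $\Lambda\to\infty$. For large $\Lambda$ we therefore have $g(x,\nu+\Sigma W_T)=\Lambda\cos(x-\Sigma W_T)$. This gives a second equilibrium, whatever the value of $\Sigma$.
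\end{example}

\begin{thebibliography}{GMMZ22}
\small

\bibitem[BCCD21]{BCCD21} E.~Bayraktar, A.~Cecchin, A.~Cohen and F.~Delarue. Finite state mean field games with Wright--Fisher common noise. \emph{J. Math. Pures Appl.} 147, 2021.

\bibitem[BLL24]{BLL24} C.~Bertucci, J.-M.~Lasry and P.-L.~Lions. On Lipschitz solutions of mean field games master equations. \emph{J. Funct. Anal.} 287, 2024.

\bibitem[BFP01]{BFP01} K.~Burdzy, D.~M.~Frankel and A.~Pauzner. Fast equilibrium selection by rational players living in a changing world. \emph{Econometrica} 69, 2001.

\bibitem[CDLL19]{CDLL19} P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry and P.-L.~Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.

\bibitem[CJ26]{CJ26} P.~Cardaliaguet and B.~Jourdain. Regularization of a mean-field SDE by an additive common noise: the conditional expectation case. arXiv:2605.11785, 2026.

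\bibitem[CD18]{CD18} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications II}. Springer, 2018.

\bibitem[CDL16]{CDL16} R.~Carmona, F.~Delarue and D.~Lacker. Mean field games with common noise. \emph{Ann. Probab.} 44, 2016.

\bibitem[Del19]{Del19} F.~Delarue. Restoring uniqueness to mean-field games by randomizing the equilibria. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7, 2019.

\bibitem[DF20]{DF20} F.~Delarue and R.~Foguen Tchuendom. Selection of equilibria in a linear quadratic mean-field game. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem[DO24]{DO24} F.~Delarue and Y.~Ouknine. Intrinsic regularization by noise for $1d$ mean field games. Preprint, 2024.

\bibitem[Dia25]{Dia25} J.~Dianetti. Strong solutions to submodular mean field games with common noise and related McKean--Vlasov FBSDEs. \emph{Ann. Appl. Probab.} 35, 2025.

\bibitem[DFFN21]{DFFN21} J.~Dianetti, G.~Ferrari, M.~Fischer and M.~Nendel. Submodular mean field games: existence and approximation of solutions. \emph{Ann. Appl. Probab.} 31, 2021.

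\bibitem[Fog18]{Fog18} R.~Foguen Tchuendom. Uniqueness for linear-quadratic mean field games with common noise. \emph{Dyn. Games Appl.} 8, 2018.

\bibitem[FP00]{FP00} D.~M.~Frankel and A.~Pauzner. Resolving indeterminacy in dynamic settings: the role of shocks. \emph{Quart. J. Econ.} 115, 2000.

\bibitem[GMMZ22]{GMMZ22} W.~Gangbo, A.~R.~M\'esz\'aros, C.~Mou and J.~Zhang. Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity. \emph{Ann. Probab.} 50, 2022.

\bibitem[GP93]{GP93} I.~Gy\"ongy and \'E.~Pardoux. On quasi-linear stochastic partial differential equations. \emph{Probab. Theory Related Fields} 94, 1993.

\bibitem[HLS19]{HLS19} B.~Hambly, S.~Ledger and A.~S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} 29, 2019. arXiv:1801.07703.

\bibitem[HMC06]{HMC06} M.~Huang, R.~P.~Malham\'e and P.~E.~Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.

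\bibitem[KS12]{KS12} T.~Kamihigashi and J.~Stachurski. An order-theoretic mixing condition for monotone Markov chains. \emph{Statist. Probab. Lett.} 82, 2012.

\bibitem[LLF23]{LLF23} D.~Lacker and L.~Le Flem. Closed-loop convergence for mean field games with common noise. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem[LW15]{LW15} D.~Lacker and K.~Webster. Translation invariant mean field games with common noise. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem[LL07]{LL07} J.-M.~Lasry and P.-L.~Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.

\bibitem[LR86]{LR86} T.~Lindvall and L.~C.~G.~Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.} 14, 1986.

\bibitem[MZ24]{MZ24} C.~Mou and J.~Zhang. Minimal solutions of master equations for extended mean field games. \emph{J. Math. Pures Appl.} 184, 2024.

\bibitem[MZ25]{MZ25} C.~Mou and J.~Zhang. Mean field game master equations with anti-monotonicity conditions. \emph{J. Eur. Math. Soc.} 27, 2025.

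\end{thebibliography}

\end{document}
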